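\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\inv}{^{-1}}
\newcommand{\tu}{\tau^{(2)}_u}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nov}[2]{\widehat{\Z #1}{}^{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Universal $L^2$-torsion and fibering]{Universal $L^2$-torsion detects fibering for all admissible 3-manifolds}
\author{Claude}
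\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonzero real cohomology class of an admissible 3-manifold is fibered if and only if the corresponding leading term of the universal $L^2$-torsion is trivial. Duan proved this except for closed graph manifolds without non-positively curved metrics. Our proof rests on an algebraic criterion: for a virtually residually poly-$\Z$ group, the leading term of the Dieudonn\'e determinant decides whether a matrix is invertible over the Novikov ring. We show that every admissible 3-manifold group is of this kind. As further applications, we determine the BNS invariant of a free-by-cyclic group from its universal $L^2$-torsion, and we prove Duan's conjecture that this torsion detects isomorphisms of free groups.
\end{abstract}
\maketitle

\section{Introduction}

The Alexander polynomial of a fibered knot is monic, but many knots with monic Alexander polynomial do not fiber. One would like a finer torsion invariant for which being monic is equivalent to fibering. The natural setting for this problem is the following.

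\begin{definition}
An \emph{admissible} 3-manifold is a compact, connected, orientable, irreducible 3-manifold $M$ with empty or toral boundary and infinite fundamental group. A class $\phi\in H^1(M;\R)$ is \emph{fibered} if it is represented by a closed 1-form which is nonsingular on $M$ and on $\partial M$. For an integral class this means that $\phi$ comes from a fibration over $S^1$.
\end{definition}

Friedl and L\"uck \cite{FL} associated to such a manifold its universal $L^2$-torsion $\tu(M)$, an element of the weak Whitehead group $\Wh^w(\pi_1M)$. Duan \cite{Duan} constructed a leading term map $L_\phi$ on this group. He showed that $L_\phi\tu(M)=1$ characterizes fibered classes, provided that $M$ is not a closed graph manifold without a non-positively curved metric \cite[Theorem 1.2]{Duan}. His argument passes to a finite cover in which $\phi$ is a limit of fibered classes, and some graph manifolds have no fibered finite cover at all. Our first result removes the exception.

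\begin{theorem}\label{thm:main}
Let $M$ be any admissible 3-manifold and let $\phi\in H^1(M;\R)$ be nonzero. If $\phi$ is fibered, then $L_\phi\tu(M)=1$ in $\Wh^w(\pi_1M)$. If $\phi$ is not fibered, then $L_\phi\tu(M)$ has infinite order.
\end{theorem}

This is a special case of a statement about arbitrary matrices. Write $\D_G$ for Linnell's skew field, $[A]\in\Wh(\D_G)$ for the class of the Dieudonn\'e determinant of $A$, and $W(G)\subset\Wh(\D_G)$ for the image of the classical Whitehead group $\Wh(G)$. The Novikov ring is denoted by $\Nov G\phi$. We allow $\phi=0$, in which case $\Nov G\phi=\Z G$ and $L_\phi$ is the identity.

\begin{theorem}\label{thm:matrix}
Let $G$ be a finitely generated torsion-free group which satisfies the Atiyah Conjecture and is virtually residually poly-$\Z$. Let $\phi\in H^1(G;\R)$, and let $A$ be a square matrix over $\Z G$ that is invertible over $\D_G$. The following are equivalent.
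\begin{enumerate}[\rm\quad(1)]
\item $A$ is invertible over $\Nov G\phi$.
\item $L_\phi[A]\in W(G)$.
\item Some positive power of $L_\phi[A]$ lies in $W(G)$.
\end{enumerate}
\end{theorem}

The theorem becomes false if ``poly-$\Z$'' is weakened to ``torsion-free solvable'' (Example \ref{ex:BS}). To apply it to 3-manifolds we prove the following.

\begin{theorem}\label{thm:residual}
The fundamental group of every admissible 3-manifold has a finite-index subgroup that is residually poly-$\Z$ and bi-orderable.
\end{theorem}

Theorem \ref{thm:matrix} also extends the fibering criterion beyond 3-manifolds. The role of the fibered classes is then played by the Bieri--Neumann--Strebel invariant $\Sigma(G)\subset H^1(G;\R)\setminus\{0\}$.

\begin{theorem}\label{thm:BNS}
Let $X$ be a finite connected $L^2$-acyclic 2-complex whose fundamental group $G$ satisfies the hypotheses of Theorem \ref{thm:matrix}. A nonzero class $\phi$ lies in $\Sigma(G)$ if and only if $L_\phi\tu(X)\in W(G)$. In particular, if $G=F_n\rtimes\Z$ with $F_n$ free of finite rank and $X$ is the mapping torus, then
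\[
\Sigma(G)=\{\phi\neq0\mid L_\phi\tu(X)=1\}.
\]
\end{theorem}

Finally, the case $\phi=0$ settles \cite[Conjecture 6.4]{Duan}. It is proved there for the homomorphisms that come from sutured handlebodies.

\begin{theorem}\label{thm:free}
A homomorphism $\varphi$ between finitely generated free groups is an isomorphism if and only if $\tu(\varphi)=1$.
\end{theorem}

\subsection{Motivations}

\subsubsection{Determinants and Novikov rings}
Over a commutative ring, a matrix is invertible when its determinant is a unit. The Dieudonn\'e determinant of a matrix over $\Z G$ is only a class of fractions modulo commutators, so no such formal argument is available. Friedl \cite{Fri} proposed the vanishing of Novikov homology as the right meaning of ``monic'' for noncommutative Alexander polynomials. Theorem \ref{thm:matrix} shows that, over $\D_G$, this agrees with the literal meaning. Sikorav \cite{Sik} studied the related problem of detecting invertibility in finite quotients. For free groups, the case $\phi=0$ with rational coefficients is close to Cohn's theory of the divisor group of a fir \cite{Cohn82}.

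\subsubsection{Marked polytopes}
Kielak \cite{Kie} proved that the BNS invariant of $F_n\rtimes\Z$ is determined by a marking of the vertices of the $L^2$-torsion polytope; see \cite{JKS} for recent developments. Theorem \ref{thm:BNS} reads this marking off the torsion itself. An extension of this kind was anticipated in \cite[Section 1.1]{Duan}.

\subsubsection{Graph manifold groups}
Theorem \ref{thm:residual} follows from virtual specialness unless $M$ is a closed graph manifold. Closed graph manifold groups are known to be virtually residually $p$ \cite{AF} and virtually poly-free \cite{Sun}. Very recently Wise \cite{Wise} and Wu--Ye \cite{WY} proved that they are linear. Wise's representations have entries in $\Q[u]$, and it may be possible to extract residual properties from them too. Our proof does not use these results.

\subsection{Proof ingredients}
Section \ref{sec:prelim} collects background. In Section \ref{sec:length} we treat poly-$\Z$ groups, using an integer-valued invariant that counts the prime factors of a leading coefficient. This is an elementary version of divisor theory for noncommutative Krull rings \cite{Cha}.

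Section \ref{sec:matrix} proves Theorem \ref{thm:matrix}. The main step is that an element of $\D_G$ lies in $\Z G$ if its approximations in the poly-$\Z$ quotients are integral. The induction behind this step is in the spirit of Hughes \cite{Hug}.

Section \ref{sec:graph} proves Theorem \ref{thm:residual}. Each cycle in the dual graph of a suitable cover gives an action on an affine plane. We then bend along tori, using the Magnus embedding, until the resulting representations separate all elements. Section \ref{sec:app} deduces the remaining theorems.

\section{Algebraic preliminaries}\label{sec:prelim}

Modules are left modules, and matrices act on row vectors from the right. A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic factors. Subgroups and finite products of poly-$\Z$ groups are poly-$\Z$.

\subsection{Linnell's skew field}
Let $G$ be a torsion-free group satisfying the Atiyah Conjecture. The division closure $\D_G$ of $\Z G$ in the algebra of affiliated operators is a skew field. We use the following facts \cite[Chapter 10]{Luck}, \cite[Sections 2 and 4]{Duan}.
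\begin{enumerate}[\quad(D1)]
\item For $H\leqslant G$, the skew field $\D_H$ is the skew subfield of $\D_G$ generated by $\Z H$. Elements of distinct cosets $Hg$ are left linearly independent over $\D_H$.
\item If $K\triangleleft G$ and $G/K$ is finitely generated free abelian, then the crossed product $\D_K*(G/K)=\bigoplus_{Kg}\D_Kg$ is an Ore domain with field of fractions $\D_G$. If $G/K$ is infinite cyclic and generated by the image of $t\in G$, then $\D_G$ embeds in the skew Laurent series field $\D_K((t))$.
\item If $Q$ is poly-$\Z$, then $\Z Q$ is a Noetherian domain with field of fractions $\D_Q$.
\end{enumerate}
The next statement is the approximation theorem for residually amenable groups, together with the integrality of the ranks involved.

\begin{theorem}[\cite{Sch}]\label{thm:approx}
Let $N_1\supset N_2\supset\cdots$ be normal subgroups of $G$ with trivial intersection and poly-$\Z$ quotients $Q_i=G/N_i$. The rank over $\D_G$ of a matrix over $\Z G$ equals the rank of its image over $\D_{Q_i}$ for all large $i$.
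\end{theorem}

For a skew field $F$, the Dieudonn\'e determinant takes values in $K_1(F)=F^\times/[F^\times,F^\times]$. It can be computed by factoring a matrix into elementary and diagonal matrices. Put $\Wh(\D_G)=K_1(\D_G)/\langle\pm g\mid g\in G\rangle$. Thus $W(G)$ consists of the classes $[B]$ with $B$ invertible over $\Z G$.

\subsection{Leading terms and Novikov rings}
Suppose that $G$ is finitely generated. Let $\phi\in H^1(G;\R)$ and $K=\ker\phi$. For a nonzero $u=\sum x_gg\in\D_K*(G/K)$, let $L_\phi(u)$ be the nonzero term on which $\phi$ is least. The rule $L_\phi(uv\inv)=L_\phi(u)L_\phi(v)\inv$ defines an endomorphism of $\D_G^\times$, and hence of $K_1(\D_G)$ and $\Wh(\D_G)$. This agrees with \cite[Definition 4.8]{Duan}, by \cite[Proposition 4.9]{Duan}.

The \emph{Novikov ring} $\Nov G\phi$ consists of the formal sums $\sum n_gg$ with $n_g\in\Z$ having, for each $r\in\R$, only finitely many nonzero terms with $\phi(g)<r$. It embeds in the skew field of Malcev--Neumann series on $G/K$ with coefficients in $\D_K$. So a one-sided inverse of a square matrix over $\Nov G\phi$ is two-sided. If $\phi(G)=\Z$ and $\phi(t)=1$, then $\Nov G\phi=\Z K((t))$, and $L_\phi(x)$ is the lowest term of the Laurent series of $x$.

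\subsection{Universal $L^2$-torsion}
A finite connected complex $X$ with $\pi_1X=G$ is \emph{$L^2$-acyclic} if $\D_G\otimes_{\Z G}C_*(\widetilde X)$ is exact. The Reidemeister torsion of this based complex is $\tu(X)\in\Wh(\D_G)$. As in \cite{Duan}, a complex $C_2\xrightarrow{A}C_1$ has torsion $[A]$. Torsion is invariant under simple homotopy equivalence and multiplicative in based short exact sequences.

An admissible 3-manifold is aspherical and $L^2$-acyclic \cite[Chapter 4]{Luck}. Its fundamental group $G$ lies in Linnell's class $\mathcal C$ \cite{KiL}. Hence $G$ satisfies the Atiyah Conjecture, and $\Wh^w(G)=\Wh(\D_G)$ by \cite{LL}.

\section{Length functions and poly-$\Z$ groups}\label{sec:length}

Let $R$ be a left and right Noetherian domain with skew field of fractions $F$. Let $\T(R)$ be the category of finitely generated torsion $R$-modules. A function $\T(R)\to\Z$ is \emph{additive} if it is additive on short exact sequences.

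\subsection{Length functions}

\begin{lemma}\label{lem:det}
An additive function $\mu\colon\T(R)\to\Z$ induces a homomorphism $\mu\colon K_1(F)\to\Z$ such that $\mu(\det A)=\mu(R^n/R^nA)$ for every $n\times n$ matrix $A$ over $R$ that is invertible over $F$.
\end{lemma}

\begin{proof}
Put $m(A)=\mu(R^n/R^nA)$. Since $R^nB/R^nAB\cong R^n/R^nA$, we have $m(AB)=m(A)+m(B)$. For $n=1$, the Ore condition extends $m$ to a homomorphism $F^\times\to\Z$, which defines $\mu$ on $K_1(F)$. The formula holds for permutation matrices. It holds for triangular matrices by additivity. By the Ore condition, Gaussian elimination makes $A$ triangular using left multiplication by permutation matrices and nonsingular triangular matrices over $R$. So the formula holds for $A$.
\end{proof}

\begin{definition}
A \emph{length function} on $R$ is an additive function $\ell\colon\T(R)\to\Z_{\geqslant0}$ which is positive on every nonzero finitely generated submodule of $F/R$.
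\end{definition}

For example, composition length is a length function on $\Z$.

\begin{lemma}\label{lem:canonical}
If $R$ has a length function, then it has a length function $\ell_R$ that is preserved by every bijection which is semilinear with respect to an automorphism of $R$.
\end{lemma}

\begin{proof}
Call $M\in\T(R)$ \emph{negligible} if no nonzero subquotient of $M$ embeds in $F/R$. This class is closed under subquotients and extensions. Let $\ell_R(M)$ be the largest number of non-negligible factors in a finite filtration of $M$. Any length function $\ell$ is positive on non-negligible modules, so $\ell_R(M)\leqslant\ell(M)$ is finite.

Let $0\to M'\to M\to M''\to0$ be exact. Concatenating filtrations gives $\ell_R(M)\geqslant\ell_R(M')+\ell_R(M'')$. Conversely, a filtration of $M$ induces filtrations of $M'$ and $M''$, and each non-negligible factor gives a non-negligible factor in at least one of them. So $\ell_R$ is additive, and it is a length function. It is invariant because automorphisms of $R$ extend to $F$.
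\end{proof}

\subsection{Skew Laurent extensions}
Let $S=R[t^{\pm1}]$ be a skew Laurent polynomial ring, where conjugation by $t$ is an automorphism of $R$. It is a Noetherian domain, and its field of fractions $E$ embeds in $F((t))$.

\begin{proposition}\label{prop:mu}
Suppose that $R$ has a length function. There is an additive function $\mu\colon\T(S)\to\Z_{\geqslant0}$ with the following properties.
\begin{enumerate}[\rm\quad(a)]
\item If $0\ne a\in S$ has lowest term $a_kt^k$, then $\mu(S/Sa)=\ell_R(R/Ra_k)$.
\item If $M$ admits a nonzero $S$-linear map to $F((t))/R((t))$, then $\mu(M)>0$.
\end{enumerate}
Moreover, $S$ has a length function.
\end{proposition}

\begin{proof}
Put $S_+=R[t]$. A \emph{model} of $M\in\T(S)$ is a finitely generated $S_+$-submodule $M_0$ with $M=\bigcup_kt^{-k}M_0$. Every $m\in M_0$ is killed by an element of $S_+$ with nonzero constant term. Hence $M_0/tM_0\in\T(R)$, and we define
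\[
\mu(M)=\ell_R(M_0/tM_0).
\]

We check that this does not depend on the model. Multiplication by $t$ is semilinear, so $M_0$ and $t^kM_0$ give the same value. If $M_1$ is a model with $tM_0\subset M_1\subset M_0$, then
\[
\ell_R(M_0/tM_0)=\ell_R(M_0/M_1)+\ell_R(M_1/tM_0)
=\ell_R(tM_0/tM_1)+\ell_R(M_1/tM_0)=\ell_R(M_1/tM_1).
\]
For an arbitrary model $M_1$, consecutive members of the sequence $M_1+t^kM_0$ are related in this way. The sequence equals $t^kM_0$ for $k\ll0$ and $M_1$ for $k\gg0$. So $\mu$ is well defined.

If $M'\subset M$, then $M_0\cap M'$ and the image of $M_0$ are models of $M'$ and $M/M'$. Since $tM_0\cap M'=t(M_0\cap M')$, the short exact sequence of models stays exact modulo $t$. So $\mu$ is additive.

For (a), we may replace $a$ by $t^{-k}a$ and assume $k=0$, by the invariance of $\ell_R$. Then $Sa\cap S_+=S_+a$. Thus $S_+/S_+a$ is a model of $S/Sa$, and its reduction modulo $t$ is $R/Ra_0$.

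For (b), view the map as $f\colon M\to(F/R)((t))$. As $M_0$ is finitely generated over $S_+$, there is a least $k$ such that $t^k$ occurs in an element of $f(M_0)$. Taking the coefficient of $t^k$ gives a nonzero $R$-linear map $M_0/tM_0\to F/R$. Hence $\mu(M)>0$.

Finally, put $\ell(M)=\mu(M)+\dim_F(F\otimes_RM)$. This is finite, because $F[t^{\pm1}]/F[t^{\pm1}]a$ is finite-dimensional for $a\neq0$. It is additive because $F$ is flat over $R$. Suppose that $M\subset E/S$ has $\ell(M)=0$, and let $x\in E$ represent an element of $M$. Since $F\otimes_RM=0$, we have $rx\in S$ for some nonzero $r\in R$, so $x\in F[t^{\pm1}]$. By (b), $x\in R((t))$. Therefore $x\in S$, and $M=0$.
\end{proof}

\begin{corollary}\label{cor:poly}
Let $Q$ be poly-$\Z$, and let $\phi\colon Q\to\Z$ be zero or surjective. There is a homomorphism $\lambda\colon K_1(\D_Q)\to\Z$ such that $\lambda\circ L_\phi=\lambda$ and the following hold for each square matrix $A$ over $\Z Q$ that is invertible over $\D_Q$.
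\begin{enumerate}[\rm\quad(a)]
\item If $A$ is invertible over $\Z Q$, then $\lambda(\det A)=0$.
\item If $\lambda(\det A)=0$, then $A\inv$ has entries in $\Nov Q\phi$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:mu} and induction, the integral group ring of every poly-$\Z$ group has a length function. Put $S=\Z Q$. If $\phi=0$, apply Lemma \ref{lem:det} to a length function on $S$. Otherwise $S=R[t^{\pm1}]$ with $R=\Z[\ker\phi]$, and we apply Lemma \ref{lem:det} to $\mu$. In that case $\lambda\circ L_\phi=\lambda$ by Proposition \ref{prop:mu}(a).

Part (a) is clear. For (b), note that $S^n/S^nA\cong S^nA\inv/S^n$. If $\lambda(\det A)=0$, then every coordinate projection from this module to $\D_Q/S$, respectively to $F((t))/R((t))$, vanishes. So $A\inv$ has entries in $S$, respectively in $R((t))$.
\end{proof}

\section{Leading terms and invertibility}\label{sec:matrix}

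In the first two subsections, $G$ is a finitely generated residually poly-$\Z$ group satisfying the Atiyah Conjecture. Fix $N_i$ and $Q_i$ as in Theorem \ref{thm:approx}.

\subsection{Iterated Laurent expansions}\label{ss:iterated}
Suppose that no $N_i$ is trivial. Refine the chain $G\supset N_1\supset N_2\supset\cdots$ to a chain
\[
G=H_0\triangleright H_1\triangleright H_2\triangleright\cdots,\qquad H_j/H_{j+1}\cong\Z,
\]
and choose $t_j\in H_j$ generating $H_j/H_{j+1}$. Each $x\in\D_{H_j}$ has an expansion $\sum_nx_nt_j^n$ with $x_n\in\D_{H_{j+1}}$. We call the elements $t_j^mx_nt_j^{-m}$, for $m,n\in\Z$, the \emph{children} of $x$. A \emph{lineage} is a sequence $y_j,y_{j+1},\ldots$ in which $y_k\in\D_{H_k}$ and $y_{k+1}$ is a child of $y_k$. A \emph{monomial} is an element $qg$ with $q\in\Q$ and $g\in G$. Children of monomials are monomials.

\begin{lemma}\label{lem:lineage}
Every lineage contains a monomial.
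\end{lemma}

\begin{proof}
Put $P_j^0=\Q H_j$. Let $P_j^{d+1}$ be the ring generated by $P_j^d$ and the inverses of its nonzero elements. Then $\D_{H_j}=\bigcup_dP_j^d$.

Let $X\subset\D_{H_j}$ and $U\subset\D_{H_j}^\times$. Let $\mathcal R$ be the ring generated by the children of elements of $X\cup U$ and the inverses of the nonzero children of elements of $U$. It is normalized by $t_j$, and the ring $\mathcal R((t_j))$ contains $X$ and $U\inv$. Consequently:
\begin{equation}\label{eq:children}
\text{the children of elements of the ring generated by $X\cup U\inv$ lie in $\mathcal R$.}
\end{equation}
By induction on $d$, the children of elements of $P_j^d$ therefore lie in $P_{j+1}^d$.

We prove the lemma for $y_j\in P_j^d$ by induction on $d$, for all $j$ at once. Let $d=0$. If $g\ne g'$ lie in the support of $y_k$, then $g'g\inv\in H_k$ is conjugate in $G$ to $h'h\inv$ for some $h\neq h'$ in the support of $y_j$. Choose $N_i$ containing none of these finitely many elements $h'h\inv$. As $N_i$ is normal, $y_k$ is a monomial once $H_k\subset N_i$.

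Now let $y_j\in P_j^{d+1}$. It lies in the ring generated by $P_j^d$ and $U_j\inv$ for some finite set $U_j\subset P_j^d\setminus\{0\}$. Applying \eqref{eq:children} repeatedly, we find finite sets $U_k\subset P_k^d\setminus\{0\}$ such that $y_k$ lies in the ring generated by $P_k^d$ and $U_k\inv$, and each element of $U_{k+1}$ is a child of an element of $U_k$.

If every $U_k$ contained a non-monomial, K\"onig's lemma would give a lineage of non-monomials starting in $U_j\subset P_j^d$. This contradicts the induction hypothesis. So some $U_k$ consists of nonzero monomials, which are units of $\Q H_k$. Then $y_k\in P_k^d$, and the induction hypothesis applies to $y_k,y_{k+1},\ldots$.
\end{proof}

\subsection{Approximation by poly-$\Z$ quotients}
Fix a non-principal ultrafilter $\omega$ on the positive integers. ``Almost all'' will refer to $\omega$. By Theorem \ref{thm:approx}, a matrix over $\Z G$ has the same rank over $\D_G$ as over the ultraproduct $\prod_\omega\D_{Q_i}$. A skew field generated by the image of a ring is determined by the matrices over that ring which it inverts \cite[Section 7.2]{Cohn06}. Hence the natural map on $\Z G$ extends to an embedding
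\[
\D_G\hookrightarrow\textstyle\prod_\omega\D_{Q_i},\qquad x\mapsto(x^{(i)})_i.
\]
This construction is standard; compare \cite{JZ}. Write $H^{(i)}$ for the image in $Q_i$ of a subgroup $H$. If $x\in\D_H$, then $x^{(i)}\in\D_{H^{(i)}}$ for almost all $i$, by (D1).

\begin{lemma}\label{lem:expansion}
Let $H'\triangleleft H\leqslant G$, where $H/H'$ is infinite cyclic with generator $t\in H$, and $H'\supset N_i$ for large $i$. Let $x=\sum x_nt^n\in\D_H$ be nonzero, and expand $x^{(i)}$ in $\D_{H'^{(i)}}((t))$.
\begin{enumerate}[\rm\quad(a)]
\item For almost all $i$, the series $x$ and $x^{(i)}$ have the same lowest exponent.
\item For each $n$, the coefficient of $t^n$ in $x^{(i)}$ is $(x_n)^{(i)}$ for almost all $i$.
\item If $x^{(i)}$ is a Laurent polynomial for almost all $i$, then so is $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=uv\inv$ with $u,v\in\D_{H'}[t^{\pm1}]$. For almost all $i$, the elements $u^{(i)}$ and $v^{(i)}$ are Laurent polynomials with the same lowest and highest exponents as $u$ and $v$. This gives (a). Part (b) follows by applying (a) to $x-\sum_{m\leqslant n}x_mt^m$, if this element is nonzero, and is immediate otherwise. In (c), the highest exponent of $x^{(i)}$ is $\deg u-\deg v$ for almost all $i$. By (b), $x_n=0$ for $n>\deg u-\deg v$.
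\end{proof}

\begin{proposition}\label{prop:integral}
If $x\in\D_G$ and $x^{(i)}\in\Z Q_i$ for almost all $i$, then $x\in\Z G$.
\end{proposition}

\begin{proof}
This is clear if some $N_i$ is trivial. Otherwise use the chain of Section \ref{ss:iterated}. Let $Y_j$ be the set of $y\in\D_{H_j}$ with $y^{(i)}\in\Z[H_j^{(i)}]$ for almost all $i$. By Lemma \ref{lem:expansion}, each $y\in Y_j$ is a Laurent polynomial in $t_j$ with coefficients in $Y_{j+1}$. So an element of $Y_j\setminus\Z G$ has a child in $Y_{j+1}\setminus\Z G$.

If $x\notin\Z G$, we obtain a lineage with $y_j\in Y_j\setminus\Z G$ for all $j$. By Lemma \ref{lem:lineage}, some $y_j$ is a monomial $qg$. But $qg\in Y_j$ forces $q\in\Z$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:matrix}}
Now let $G$ be as in Theorem \ref{thm:matrix}. The implication (2)$\Rightarrow$(3) is trivial.

\medskip\noindent\textbf{Step 1: Reduction to integral classes.}
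Let $\phi\ne0$, $K=\ker\phi$ and $H=G/K$. Represent $\det A$ by $uw\inv$ and write $A\inv=Uv\inv$, where $u$, $w$, $v$ and the entries of $U$ lie in $\D_K*H$. Since $\phi$ is injective on $H$, there is an epimorphism $\psi\colon H\to\Z$ that orders the union of the supports of $u,w,v$ strictly, and in the same way as $\phi$. Then $L_\psi[A]=L_\phi[A]$.

Write $v=(1-y)v_0$ with $v_0=L_\phi(v)$. Both $\phi$ and $\psi$ are positive on the support of $y$. So the formal series $B=Uv_0\inv\sum_{k\geqslant0}y^k$ is a right inverse of $A$ in the Novikov completions of $\D_K*H$ with respect to both $\phi$ and $\psi$. These completions contain $\Nov G\phi$ and $\Nov G\psi$, respectively. Thus $A$ is invertible over either Novikov ring exactly when every $H$-homogeneous component of $B$ has entries in $\Z G$.

We may therefore replace $\phi$ by $\psi$. From now on $\phi\colon G\to\Z$ is zero or surjective. In the latter case we fix $t$ with $\phi(t)=1$ and put $K=\ker\phi$.

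\medskip\noindent\textbf{Step 2: (1) implies (2).}
This is a tautology if $\phi=0$. Otherwise, $K_1(\Z K((t)))$ is generated by the image of $K_1(\Z G)$ and the units $1+\sum_{n>0}a_nt^n$, by \cite{PR}; see also \cite{Schu}. Taking the lowest term is a homomorphism $\D_K((t))^\times\to\D_G^\times$ that extends $L_\phi$ and kills these units. Hence $L_\phi[A]=L_\phi[B]$ for some matrix $B$ invertible over $\Z G$.

Over the Euclidean ring $\D_K[t^{\pm1}]$, the matrix $B$ is a product of elementary matrices and diagonal matrices with entries of the form $xt^k$, $x\in\D_K^\times$. So $L_\phi[B]=[B]\in W(G)$.

\medskip\noindent\textbf{Step 3: (3) implies (1) when $G$ is residually poly-$\Z$.}
Choose the $N_i$ inside $\ker\phi$. Let $\lambda_i$ be the homomorphism given by Corollary \ref{cor:poly} for $Q_i$ and $\phi$. Define
\[
\lambda\colon K_1(\D_G)\to\textstyle\prod_\omega\Z,\qquad x\mapsto\big(\lambda_i(x^{(i)})\big)_i.
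\]
Factoring into elementary and diagonal matrices shows that $\lambda(\det B)=(\lambda_i(\det B^{(i)}))_i$ for every invertible matrix $B$ over $\D_G$. By Corollary \ref{cor:poly}(a), $\lambda$ descends to $\Wh(\D_G)/W(G)$. By Lemma \ref{lem:expansion}(a) and (b), $(L_\phi x)^{(i)}=L_\phi(x^{(i)})$ for almost all $i$. Hence $\lambda\circ L_\phi=\lambda$.

The group $\prod_\omega\Z$ is torsion-free, so (3) gives $\lambda(\det A)=0$. By Corollary \ref{cor:poly}(b), every entry $x$ of $A\inv$ satisfies $x^{(i)}\in\Nov{Q_i}\phi$ for almost all $i$. If $\phi=0$, Proposition \ref{prop:integral} gives $x\in\Z G$. Otherwise, Lemma \ref{lem:expansion}(b) and Proposition \ref{prop:integral} show that every Laurent coefficient of $x$ lies in $\Z G\cap\D_K=\Z K$. In both cases $x\in\Nov G\phi$.

\medskip\noindent\textbf{Step 4: Finite extensions.}
In general, choose a residually poly-$\Z$ normal subgroup $G'\triangleleft G$ of finite index $d$, and put $\phi'=\phi|_{G'}$. Coset representatives form a basis of $\Z G$ over $\Z G'$, of $\D_G$ over $\D_{G'}$, and of $\Nov G\phi$ over $\Nov{G'}{\phi'}$. In this basis, right multiplication by the $n\times n$ matrix $A$ is an $nd\times nd$ matrix $A'$ over $\Z G'$. Thus $A$ is invertible over $\Nov G\phi$ if and only if $A'$ is invertible over $\Nov{G'}{\phi'}$.

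The restriction homomorphism $\operatorname{res}\colon\Wh(\D_G)\to\Wh(\D_{G'})$ sends $[A]$ to $[A']$, and it sends $W(G)$ into $W(G')$. It satisfies $\operatorname{res}\circ L_\phi=L_{\phi'}\circ\operatorname{res}$ by \cite[Theorem 4.18]{Duan}. So (3) for $A$ implies (3) for $A'$. After rescaling $\phi'$, Step 3 completes the proof. \qed

\section{Poly-$\Z$ quotients of 3-manifold groups}\label{sec:graph}

In this section we prove Theorem \ref{thm:residual}. We refer to \cite{AFW} for background.

Finitely generated torsion-free nilpotent groups are poly-$\Z$ and bi-orderable, and a residually bi-orderable group is bi-orderable. If $M$ is not a closed graph manifold, then $\pi_1M$ is virtually special by the work of Agol, Wise, Przytycki--Wise and Liu. It is therefore virtually residually torsion-free nilpotent.

A closed admissible Seifert manifold is finitely covered by a circle bundle over an orientable surface $\Sigma$ of positive genus. This bundle is pulled back from a circle bundle $Y$ over the torus. Its group embeds in $\pi_1\Sigma\times\pi_1Y$, which is residually torsion-free nilpotent. A Sol manifold group is virtually $\Z^2\rtimes\Z$ with positive eigenvalues, which is poly-$\Z$ and bi-orderable. It remains to treat closed non-geometric graph manifolds.

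\subsection{A finite cover}

\begin{lemma}\label{lem:cover}
A closed non-geometric graph manifold has a finite cover which is a union, along boundary tori, of pieces $M_v=\Sigma_v\times S^1$ such that:
\begin{enumerate}[\rm\quad(i)]
\item each $\Sigma_v$ is a compact orientable surface of positive genus;
\item on each torus, the fibers $h_v,h_w$ of the two adjacent pieces form a basis of the fundamental group;
\item the dual graph $\Gamma$ has no loops or multiple edges, and every edge lies on a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i), with adjacent fibers linearly independent, is standard; see \cite[Lemma 2.1]{KL} or \cite[Lemma 2.1]{Sun}. Condition (ii) is also known, and we recall the argument. Let $b_e$ be the index of $\langle h_v,h_w\rangle$ in the group of the torus $T_e$. Cap each boundary circle of $\Sigma_v$ by a disk with a cone point of order $b_e$. The resulting orbifold is finitely covered by a surface. This gives a cover $\Sigma_v'\to\Sigma_v$, of degree $d_v$ say, in which every boundary circle over $T_e$ has degree $b_e$. The boundary tori of $\Sigma_v'\times S^1$ then correspond to the subgroups $\langle h_v,h_w\rangle$. For a common multiple $d$ of the $d_v$, take $d/d_v$ copies of $\Sigma_v'\times S^1$. There are $d/b_e$ tori over each side of $T_e$. Glue them in pairs and take a component.

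Next choose a non-separating vertical torus in each piece, and pass to the double cover dual to their union. Each piece has connected preimage and each $T_e$ has two lifts, so no edge separates the dual graph. Finally, pull back a finite cover of the dual graph with no cycles of length at most two. Its edges are still non-separating, and (i) and (ii) are preserved.
\end{proof}

Let $M$ be such a cover. Put $G=\pi_1M$, $G_v=\pi_1M_v$ and $G_0=\ker(G\to H_1(G;\Z/12))$.

\begin{definition}
A \emph{triangular module} is a $\Z G$-module $V$, free of finite rank over $\Z$, such that $G_0$ acts in some basis of $V\otimes\R$ by upper triangular matrices with positive diagonal entries. Let $\Omega\triangleleft G$ consist of the elements acting trivially on all triangular modules.
\end{definition}

Triangular modules are closed under direct sums, tensor products, duals and extensions. The image of $G_0$ in $\GL(V)$ is a solvable group of integer matrices, so it is polycyclic by Mal'cev's theorem. Its unipotent subgroup is torsion-free nilpotent, with free abelian quotient. Hence the image is poly-$\Z$. It is also bi-orderable: order triangular matrices lexicographically, first by the diagonal and then by the successive superdiagonals. So it suffices to prove that $\Omega=1$.

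\subsection{Affine actions from cycles}
Let $C$ be a shortest cycle of $\Gamma$ through some given edge. Then $C$ has no chords. Let $v$ be a vertex of $C$. Let $\alpha\subset\Sigma_v$ be any properly embedded arc joining the two boundary circles that correspond to the edges of $C$ at $v$. Let $\theta_\alpha\colon G_v\to\Z$ be the intersection number with $\alpha\times S^1$.

\begin{lemma}\label{lem:affine}
There are a triangular module $V$ and a vector $\xi\in V$ whose stabilizer in $G_v$ is $\ker\theta_\alpha$. Moreover, no nontrivial power of $h_v$ lies in $\Omega$.
\end{lemma}

\begin{proof}
Write $C=(v_1,\ldots,v_k)$ with $v_1=v$. For each $u\in C$ choose such an arc in $\Sigma_u$, using $\alpha$ when $u=v$, and let $\theta_u$ be the corresponding homomorphism. By (ii), the fiber $h_u$ and the fibers of all but one of the neighbors of $u$ are part of a basis of $H_1(M_u)$. So there is $\eta_u\colon G_u\to\Z$ with $\eta_u(h_u)=1$ and $\eta_u(h_w)=0$ for all neighbors $w\notin C$.

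The map $p_u=(\theta_u,\eta_u)\colon G_u\to\Z^2$ kills these $h_w$. It restricts to an isomorphism on both edge groups of $C$ at $u$. Compose $p_{v_2},\ldots,p_{v_k}$ with elements of $\GL_2(\Z)$ so that consecutive maps agree on the edge groups of the path $v_1,\ldots,v_k$. On the last edge of $C$, the maps $p_{v_k}$ and $p_{v_1}$ then differ by some $B\in\GL_2(\Z)$.

We define an affine action of $G$ on $\Z^2$. Present $G$ using a maximal tree of $\Gamma$ that contains this path. For $u\in C$, let $g\in G_u$ act as translation by $2p_u(g)$. Let the stable letter of the last edge of $C$ act linearly by $B^{\pm1}$, as its relation requires. Let all other stable letters act trivially.

For $w\notin C$, let $G_w$ act through
\[
\pi_1\Sigma_w=\Big\langle x_j,y_j,z_e\ \Big|\ \prod_j[x_j,y_j]=\prod_ez_e\Big\rangle,
\]
where $z_e$ generates the image of the edge group of $e$. If $e$ joins $w$ to $u\in C$, then $h_u$ maps to $z_e^{\pm1}$ by (ii). In this case let $z_e$ act as translation by $\pm2p_u(h_u)$. Let the other $z_e$ act trivially. Then $\prod z_e$ is translation by $2m$ for some $m\in\Z^2$. Let $x_1$ act as translation by $m$, let $y_1$ act as $-I$, and let the other $x_j,y_j$ act trivially. The surface relation holds. On each edge outside $C$ the two adjacent actions agree on both fibers, because $C$ has no chords. So the action of $G$ is well defined.

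Its linear part lies in the abelian group $\langle-I,B\rangle$. Thus the linear part of $G_0$ lies in $\langle B^{12}\rangle$. The matrix $B^{12}$ has positive real eigenvalues, since non-real eigenvalues of $B$ are roots of unity of order $3$, $4$ or $6$. Hence the module $V$ of affine functions $\Z^2\to\Z$ is triangular. Take $\xi$ to be the first coordinate function. Nontrivial powers of $h_v$ move the second coordinate function.
\end{proof}

\subsection{Bending along a tree}

\begin{lemma}\label{lem:bend}
Let $G$ act on an oriented tree with edge set $\mathcal E$, preserving the orientation. Let $g\in G$, and let $e_1^{\epsilon_1}\cdots e_k^{\epsilon_k}$ be an edge path from a vertex $x$ to $gx$, with $k\geqslant1$ and $\epsilon_i=\pm1$. Suppose that whenever $\epsilon_{i+1}=-\epsilon_i$, there is an equivariant map $f_i$ from $\mathcal E$ to a triangular module with $f_i(e_i)\ne f_i(e_{i+1})$. Then $g\notin\Omega$.
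\end{lemma}

\begin{proof}
Let $f_0$ be the direct sum of the $f_i$, and put $f=(1,f_0,f_0^{\otimes2},\ldots,f_0^{\otimes k})$. This is an equivariant map to a triangular module $V$. By the Vandermonde determinant, the distinct vectors among $f(e_1),\ldots,f(e_k)$ are linearly independent.

The group $G$ acts by automorphisms on the truncated tensor algebra $\mathcal A_d=\bigoplus_{j=0}^dV^{\otimes j}$. For $s\in G$, let $\kappa(s)\in\mathcal A_d^\times$ be the ordered product of the factors $(1+f(e))^{\epsilon}$ along an edge path from $x$ to $sx$. It does not depend on the path, and $\kappa(ss')=\kappa(s)\,s(\kappa(s'))$. So
\[
s\star a=\kappa(s)\,s(a)
\]
defines a new action on $\mathcal A_d$. It preserves the filtration by degree and induces the original action on each $V^{\otimes j}$. Hence $(\mathcal A_d,\star)$ is a triangular module.

Now $g\star1=\prod_i(1+f(e_i))^{\epsilon_i}$ is a nonempty reduced word in elements $1+X$, where the $X$ are linearly independent. By the injectivity of the Magnus embedding, it differs from $1$ when $d$ is large.
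\end{proof}

\subsection{Proof of Theorem \ref{thm:residual}}
Suppose that $\Sigma_v$ has genus $\gamma\geqslant1$ and $n$ boundary circles. By (iii), $n\geqslant2$. Glue $n+2\gamma-2$ pairs of pants in a ring to form a torus with holes, and identify $2\gamma-2$ of the holes in pairs. This gives a pants decomposition of $\Sigma_v$. Let $c$ be a simple closed curve going once around the ring and meeting each pair of pants in a single arc.

\medskip\noindent\textbf{Step 1: $\Omega$ meets $\pi_1(P\times S^1)$ trivially for each pair of pants $P$.}
The group $\pi_1P$ is free on two loops $a,b$. Here $a$ is disjoint from $c$ and parallel to the boundary circle of $P$ that $c$ misses, and $b$ crosses $c$ once.

We claim that there are a homomorphism $\theta\colon G_v\to\Z$ with
\[
\theta(c)=\theta(h_v)=0,\qquad\theta(a)\ne0,
\]
and a vector $\xi$ in a triangular module whose stabilizer in $G_v$ is $\ker\theta$. If $a$ is parallel to a boundary circle of $\Sigma_v$, apply Lemma \ref{lem:affine} to a shortest cycle through the corresponding edge. The arc $\alpha$ can be chosen in the connected surface $\Sigma_v\setminus c$. Otherwise, some simple closed curve $\beta\subset\Sigma_v\setminus c$ crosses $a$ once. Intersection with $\beta\times S^1$ then defines $\theta$ on all of $G$. We use the action on $\Z^2$ by $\left(\begin{smallmatrix}1&\theta\\0&1\end{smallmatrix}\right)$, with $\xi$ the second basis vector. This proves the claim.

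Let $g=wh_v^r\neq1$, where $w$ is a reduced word in $a,b$. If $w$ is empty, then $g\notin\Omega$ by Lemma \ref{lem:affine}. If $w$ is a nontrivial power of $a$, then $g\xi\ne\xi$.

Suppose that $w$ involves $b$. Consider the Bass--Serre tree of the splitting of $G$ along the torus $c\times S^1$. Let $e_0$ be the edge crossed by the lift of $b$ at the base point. Its stabilizer is conjugate in $G_v$ to $\langle c,h_v\rangle$, so it fixes $\xi$. Thus $f(se_0)=s\xi$ is a well-defined equivariant map on the edges.

The loop $wh_v^r$ lifts to an edge path with one edge for each letter $b^{\pm1}$. Consecutive edges with opposite signs come from subwords $b^{\pm1}a^mb^{\mp1}$ with $m\ne0$. They have the form $se_0$ and $s'e_0$, with $s,s'\in G_v$ and $\theta(s\inv s')=m\theta(a)\ne0$. So $f$ distinguishes them, and $g\notin\Omega$ by Lemma \ref{lem:bend}.

\medskip\noindent\textbf{Step 2: $\Omega=1$.}
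Cut $M$ into all the pieces $P\times S^1$, and orient the associated Bass--Serre tree invariantly. By Step 1, $\Omega$ meets every vertex stabilizer trivially. Suppose that $1\ne g\in\Omega$. Then the geodesic from a vertex $x$ to $gx$ is nontrivial. Let $e,e'$ be consecutive edges of it with opposite signs, and let $y$ be their common vertex.

If $e$ and $e'$ lie in different orbits, the indicator function of one orbit distinguishes them. It takes values in the trivial module $\Z$.

Otherwise $e'=se$ with $s\in G_y\setminus G_e$, because both edges point towards $y$ or both point away from it. The peripheral subgroup $G_e\cong\Z^2$ is its own centralizer in $G_y\cong\pi_1P\times\Z$. So $[s,z]\ne1$ for some $z\in G_e$. By Step 1, $\rho([s,z])\ne1$ for some triangular module $\rho\colon G\to\GL(V)$. Define $f(ue)=\rho(uzu\inv)$ for $u\in G$, and set $f=0$ on the other orbits. As $G_e$ is abelian, this is a well-defined equivariant map to the triangular module $\operatorname{End}(V)$. It satisfies $f(e)\ne f(e')$.

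Lemma \ref{lem:bend} now gives $g\notin\Omega$, a contradiction. \qed

\section{Applications}\label{sec:app}

\subsection{Fibered classes and the BNS invariant}
Let $G=\pi_1X$ be finitely generated and let $\phi\ne0$. By Sikorav's theorem (see \cite[Section 3]{Kie}),
\begin{equation}\label{eq:sikorav}
\phi\in\Sigma(G)\iff H_1(X;\Nov G\phi)=0.
\end{equation}
We use the sign convention for $\Sigma(G)$ that makes this true.

\begin{lemma}\label{lem:square}
Let $X$ be an admissible 3-manifold, or a finite connected $L^2$-acyclic 2-complex whose fundamental group is torsion-free and satisfies the Atiyah Conjecture. Let $G=\pi_1X$ and $0\ne\phi\in H^1(G;\R)$. There is a square matrix $A$ over $\Z G$, invertible over $\D_G$, such that $L_\phi\tu(X)=L_\phi[A]$, and $\phi\in\Sigma(G)$ if and only if $A$ is invertible over $\Nov G\phi$.
\end{lemma}

\begin{proof}
A 3-manifold with nonempty boundary collapses to a 2-complex. After collapsing a maximal tree, a 2-complex as in the statement has one vertex, $n$ edges and $n-1$ faces. A closed 3-manifold has a cell structure with one vertex, $n$ edges, $n$ faces and one 3-cell. For suitable lifts of the cells, $\partial_1$ has entries $x_j-1$ and $\partial_3$ has entries $y_j-1$, where the $x_j$ generate $G$ and so do the $y_j$ \cite[Section 5]{McM}.

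Renumber so that $\phi(x_1)\ne0$ and, in the closed case, $\phi(y_1)\ne0$. Let $A$ be obtained from $\partial_2$ by deleting the first column and, in the closed case, the first row. The elements $x_1-1$ and $y_1-1$ are units in both $\D_G$ and $\Nov G\phi$. Over either ring, the vertex and the first edge therefore span an acyclic subcomplex. In the closed case, the 3-cell and the first face span an acyclic quotient complex. The remaining subquotient is given by $A$, in degrees $2$ and $1$.

It follows that $A$ is invertible over $\D_G$, and that $\tu(X)$ equals $[A][x_1-1]\inv$ or $[A][x_1-1]\inv[y_1-1]\inv$. The leading terms of $x_1-1$ and $y_1-1$ lie in $\pm G$, so $L_\phi\tu(X)=L_\phi[A]$. Also $H_1(X;\Nov G\phi)$ is the cokernel of $A$ over $\Nov G\phi$, which vanishes exactly when $A$ is invertible. Now apply \eqref{eq:sikorav}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
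By Theorem \ref{thm:residual}, the group $G=\pi_1M$ satisfies the hypotheses of Theorem \ref{thm:matrix}. Since $\phi\ne0$, the manifold $M$ is Haken. Hence $\Wh(G)$ is trivial \cite{Wal}, and so is $W(G)$. By \cite[Theorem E]{BNS}, $\phi$ is fibered if and only if $\phi\in\Sigma(G)$. By Lemma \ref{lem:square} and Theorem \ref{thm:matrix}, this holds if and only if $L_\phi\tu(M)=1$, and also if and only if $L_\phi\tu(M)$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BNS}]
The first statement follows from Lemma \ref{lem:square} and Theorem \ref{thm:matrix}. Let $G=F_n\rtimes\Z$. The terms $\gamma_kF_n$ of the lower central series are normal in $G$ and have trivial intersection, and the quotients $G/\gamma_kF_n$ are poly-$\Z$. The group $G$ lies in Linnell's class $\mathcal C$, the mapping torus is $L^2$-acyclic \cite[Theorem 1.39]{Luck}, and $\Wh(G)$ is trivial \cite{Wal}.
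\end{proof}

\subsection{Homomorphisms of free groups}
Let $\varphi\colon F\to F'$ be a homomorphism of free groups with finite bases $\{x_i\}$ and $\{y_j\}$. Let $J=(\partial\varphi(x_i)/\partial y_j)$ be its Fox Jacobian. By \cite[Theorem 6.2]{Duan}, $\tu(\varphi)=[J]$ if $J$ is square and invertible over $\D_{F'}$, and $\tu(\varphi)=0$ otherwise. The same theorem shows that $\tu(\varphi)=1$ for an isomorphism.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Suppose that $\tu(\varphi)=1$. Free groups are residually torsion-free nilpotent. So Theorem \ref{thm:matrix} with $\phi=0$ shows that $J$ is invertible over $\Z F'$. We finish with Birman's inverse function theorem \cite{Bir}, whose proof is short. Since $\varphi(x_i)-1=\sum_jJ_{ij}(y_j-1)$, the elements $\varphi(x_i)-1$ generate the augmentation ideal as a left ideal. Hence the permutation module $\Z[F'/\varphi(F)]$ equals $\Z$, and $\varphi$ is onto. The two ranks are equal and free groups of finite rank are Hopfian, so $\varphi$ is an isomorphism.
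\end{proof}

\subsection{The hypothesis on the group}
Theorems \ref{thm:matrix} and \ref{thm:BNS} do not extend to all torsion-free groups satisfying the Atiyah Conjecture.

\begin{example}\label{ex:BS}
Let $X$ be the presentation complex of
\[
G=\langle a,b,t\mid tat\inv=a^2,\ t\inv bt=b^2\rangle=\big(\Z[\tfrac12]*\Z[\tfrac12]\big)\rtimes\Z.
\]
This group is an extension of a free group by the torsion-free metabelian group $\Z[\frac12]^2\rtimes\Z$. So it lies in Linnell's class $\mathcal C$ and is residually torsion-free solvable. Deleting the $t$-column of the Fox matrix leaves
\[
A=\operatorname{diag}(t-1-a,\ t\inv-1-b).
\]
In particular, $X$ is $L^2$-acyclic. A nonzero class $\phi$ vanishes on $a$ and $b$. According to the sign of $\phi(t)$, the leading term $L_\phi\tu(X)=L_\phi[A]$ equals $[1+a]$ or $[1+b]$. Both are trivial, since
\[
1+a=t(1-a)t\inv(1-a)\inv,\qquad1+b=t\inv(1-b)t(1-b)\inv
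\]
are commutators in $\D_G^\times$. However, $1+a$ and $1+b$ have augmentation $2$, so they are not units of $\Z G$. Thus $A$ is never invertible over $\Nov G\phi$. We conclude that $\Sigma(G)$ is empty, although $L_\phi\tu(X)=1$ for every nonzero $\phi$.
\end{example}

\end{document}
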